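\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\II}{I}
\DeclareMathOperator{\SHI}{SHI}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\id}{id}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfq}{\mathbf{q}}

\title[Instanton excision along arbitrary surfaces]{Excision for singular instanton homology along arbitrary surfaces and over $\mathbb{Z}[1/2]$}
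\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an excision theorem for singular instanton Floer homology along surfaces of genus $g$ meeting the singular locus in $n$ points, whenever $2g+n>2$. There is no parity condition on $n$ or on the bundle, and the coefficients may lie in any commutative ring in which $2$ is invertible. This extends theorems of Kronheimer--Mrowka, Street, and Xie--Zhang, which concern non-integral surfaces and complex coefficients. The range of $(g,n)$ is sharp. As applications, we define sutured instanton homology over $\bZ[1/2]$, and we show that framed instanton homology with any bundle detects connected norm-minimizing surfaces in irreducible $3$-manifolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Singular instanton Floer homology was constructed by Kronheimer and Mrowka \cite{KM-unknot,KM-knot}. It assigns a group $\II(Y,L,\omega)$ to a closed oriented $3$-manifold $Y$, a link $L$, and a $1$-manifold $\omega$ with boundary on $L$. A closed oriented surface in $Y$ is \emph{non-integral} if it meets $L$ an odd number of times, or misses $L$ and meets $\omega$ an odd number of times. The group is defined when the triple is \emph{admissible}, meaning that every component of $Y$ contains a non-integral surface.

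Many applications of this theory rest on excision. For a connected oriented surface $\Sigma$ of genus $g$ meeting $L$ transversely in $n$ points, put
$$x(\Sigma):=2g+n-2.$$
The \emph{top eigenspace} of $\Sigma$ is the simultaneous generalized eigenspace of the operators $(\mu(\Sigma),\mu(\pt))$ for the eigenvalues $(x(\Sigma),2)$. Here $\pt\in\Sigma$, and $\mu$ denotes the operator $\mu^{\mathrm{orb}}$ of \cite{XZ}. An excision theorem says that the top eigenspace is unchanged when $Y$ is cut along two copies of $\Sigma$ and reglued crosswise.

Floer proved excision for non-integral tori (see \cite{BD}). Kronheimer and Mrowka \cite[Theorem 7.7]{KM-suture} treated every positive genus when $n=0$ and $\omega\cdot\Sigma$ is odd, using a computation of Mu\~noz \cite{Munoz}. For odd $n\ge3$, excision is due to Street \cite{Street} in genus zero and to Xie and Zhang \cite[Theorem 6.4]{XZ} in general. Xie and Zhang later added the case $n=1$ \cite{XZ-ring}.

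These theorems cover exactly the non-integral surfaces. Their proofs use the Floer homology ring of the product triple on $S^1\times\Sigma$, which is not admissible for any other surface. Moreover, the top eigenspace is defined over $\bC$, and the definition does not carry over to characteristic $p$, where distinct eigenvalues can coincide. We remove the first restriction entirely, and the second away from the prime $2$.

\begin{Theorem}\label{thm_main}
Let $K$ be a commutative ring in which $2$ is invertible. For every admissible triple $(Y,L,\omega)$ and every connected surface $\Sigma\subset Y$ with $x(\Sigma)>0$, there is an idempotent $\pi_\Sigma$ on $\II(Y,L,\omega;K)$, natural in $K$, with the following properties.
\begin{itemize}
\item[(a)] If $K=\bC$, then $\pi_\Sigma$ is the projection onto the top eigenspace.
\item[(b)] The idempotents of disjoint surfaces commute. We denote the image of $\pi_{\Sigma_1}\cdots\pi_{\Sigma_k}$ by $\II(Y,L,\omega|\Sigma_1\cup\dots\cup\Sigma_k;K)$.
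\item[(c)] Let $\Sigma_1,\Sigma_2$ be disjoint connected surfaces with $x(\Sigma_i)>0$. Let $\varphi:\Sigma_1\to\Sigma_2$ be an orientation-preserving diffeomorphism matching their intersections with $L$ and with $\omega$. Cut along both surfaces and reglue crosswise by $\varphi$, obtaining a triple $(\widetilde Y,\widetilde L,\tilde\omega)$ and surfaces $\widetilde\Sigma_1,\widetilde\Sigma_2$. If this triple is admissible, then the excision cobordism induces an isomorphism
$$\II(Y,L,\omega|\Sigma_1\cup\Sigma_2;K)\cong\II(\widetilde Y,\widetilde L,\tilde\omega|\widetilde\Sigma_1\cup\widetilde\Sigma_2;K).$$
\end{itemize}
\end{Theorem}

Admissibility is assumed only so that the groups are defined. Together with Floer's theorem, Theorem \ref{thm_main} leaves out two kinds of surface whose top eigenspace can be non-zero: spheres meeting $L$ twice, and tori disjoint from $L$ with $\omega\cdot\Sigma$ even. Excision fails for both (Proposition \ref{prop_sharp}). The idempotents do not exist over $\bZ$ (Remark \ref{rmk_two}).

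Sutured instanton homology is defined as a top eigenspace \cite{KM-suture,XZ}, and for that reason it has been a theory over $\bC$; see for instance the introduction of \cite{TY}. Our first application extends its coefficients.

\begin{Theorem}\label{thm_SHI}
Let $(M,\gamma,T)$ be a balanced sutured manifold with a possibly empty balanced tangle. Let $(Y,L,u)$ be a closure as in \cite[Definition 7.6]{XZ}, whose distinguished surface $\bar R$ has $x(\bar R)>0$. For $K$ as above, the isomorphism class of
$$\SHI(M,\gamma,T;K):=\II(Y,L,u|\bar R;K)$$
is independent of the closure.
\end{Theorem}

The second application uses excision along surfaces on which the bundle is trivial. The framed group $\II^\#(Y,\omega)$ is the $2$-eigenspace of $\mu(\pt)$ on the complex Floer homology of $Y\#T^3$, with a non-trivial bundle on $T^3$.

\begin{Theorem}\label{thm_norm}
Let $Y$ be closed, connected and irreducible, and let $\omega\subset Y$ be any closed $1$-manifold, possibly empty. A connected surface $\Sigma\subset Y$ of genus $g\ge2$ minimizes the Thurston norm in its homology class if and only if $2g-2$ is an eigenvalue of $\mu(\Sigma)$ on $\II^\#(Y,\omega)$.
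\end{Theorem}

We do not compute any Floer homology ring. Instead we make $S^1\times\Sigma$ admissible by adding a horizontal curve or arc to $\omega$. The resulting group has a one-dimensional top eigenspace \cite[Lemma 5.1]{XZ}, but it has no unit element. A relation among Dehn twists or half twists of one handedness provides a substitute for the unit, and exact triangles show that this element acts invertibly on every top eigenspace. Floer's argument then proves excision up to one universal constant. To show that the constant is $\pm2^k$, we repeat the argument in a manifold where $\Sigma$ is homologous to a union of thrice-marked spheres.

The use of exact triangles to show that Lefschetz fibrations induce isomorphisms in the top grading goes back to Ozsv\'ath and Szab\'o \cite{OS}; see \cite{BS} for instantons. Seidel uses positive relations in a similar way to prove generation results for Fukaya categories \cite{Seidel}. A power of $2$ also appears as the constant in Mu\~noz's fiber sum formula \cite{Munoz-gluing}.

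\section{Preliminaries}

\subsection{Singular instanton Floer homology}
Put $\Lambda:=\bZ[1/2]$. We abbreviate a triple to $\bY=(Y,L,\omega)$. Coefficients are in $K$ unless specified, and the complex of a disjoint union is the tensor product of the complexes. We use the following formal properties; see \cite[Sections 3--5]{KM-unknot} and \cite[Section 2]{XZ}.

\begin{itemize}
\item[(F1)] Cobordisms of admissible triples induce maps, defined up to sign. The composition law holds up to a sign and, when gluing along a disconnected manifold, a power of $2$. We write $f\doteq f'$ if $f$ and $f'$ differ by a unit of $\Lambda$.
\item[(F2)] The orbifold bundle depends only on $[\omega]\in H_1(Y,L;\bZ/2)$. A homology from $\omega$ to $\omega'$ gives bundle data on the product cobordism which induces an isomorphism.
\item[(F3)] There are commuting operators $\mu(\pt)$ and $\mu(h)$, linear in $h\in H_2(Y)$. They come from $-\frac14p_1$ of the universal orbifold bundle, so they are defined over $\Lambda$. Cobordism maps intertwine the operators of classes which are homologous in the cobordism.
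\item[(F4)] Let $R\subset[0,1]\times Y$ be a connected non-integral surface. Every polynomial relation between $\mu(R)$ and $\mu(\pt)$ which holds for the product triple on $S^1\times R$ also holds on $\II(\bY)$. This follows by splitting off a neighborhood of $R$, as in \cite[Proposition 6.1]{XZ}.
\end{itemize}

The group $\II(\bY)$ vanishes if some sphere meets $L$ once, or misses $L$ and has odd intersection with $\omega$, since there are then no flat connections. For a thrice-marked sphere $S$, the complex of $S^1\times S$ has two generators, and both $(1,2)$ and $(-1,2)$ are eigenvalues of $(\mu(S),\mu(\pt))$ \cite[Lemma 5.2]{XZ}. Its homology is therefore free, and (F4) gives
\begin{equation}\label{eq_three}
\mu(S)^2=1,\qquad\mu(\pt)=2
\end{equation}
on every connected triple containing $S$.

\begin{Lemma}\label{lem_sphere}
Let $\bY$ be connected and admissible, and let $S\subset Y-L$ be a sphere. Then $\mu(S)$ is nilpotent on $\II(\bY;\bC)$. If $Y$ contains a thrice-marked sphere, then $\mu(S)^2=0$ on $\II(\bY;\Lambda)$.
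\end{Lemma}
\begin{proof}
We may assume that $\omega\cdot S$ is even. Let $R$ be a connected non-integral surface. In $[0,1]\times Y$, tube $R$ to $k$ copies of $S$ placed at different times. The result is non-integral, with the same genus and the same number of marked points as $R$. By (F4), the eigenvalues of $\mu(R)+k\mu(S)$ lie in a finite set independent of $k$. This proves the first claim. If $R$ is a thrice-marked sphere, then $(\mu(R)+k\mu(S))^2=1$ for $k=0,1,2$, and hence $2\mu(S)^2=0$.
\end{proof}

The next lemma lets us arrange that some non-integral surface is disjoint from a given surface.

\begin{Lemma}\label{lem_sum}
Let $R$ be a connected non-integral surface in a connected triple $\bY$. Let $\bY^+$ be the connected sum of $\bY$ with the product triple on $S^1\times R$, formed in any ball disjoint from $L\cup\omega$. The boundary sum of $[0,1]\times Y$ and $D^2\times R$ induces an injection $\II(\bY)\to\II(\bY^+)$.
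\end{Lemma}
\begin{proof}
This cobordism embeds in $[0,3]\times\bY$ as a neighborhood of the union of $[0,1]\times Y$, $\{2\}\times R$, and an arc joining them. Its complement induces a left inverse, up to a unit.
\end{proof}

\subsection{Torus excision}
For a non-trivial bundle, $\II(T^3;\bZ)$ is free of rank two, with generators whose degrees differ by $4$, and $\mu(\pt)$ has eigenvalues $\pm2$. By (F4), a non-integral torus $T\subset Y-L$ forces $\mu(T)=0$ and $\mu(\pt)^2=4$ for $\pt\in T$. The $2$-eigenspace of $\II(T^3;\Lambda)$ is a direct factor of this ring and is isomorphic to $\Lambda$. This is all that Floer's argument needs. Thus excision along two non-integral tori induces an isomorphism between the $2$-eigenspaces of $\mu(\pt)$ over every $K$; see \cite[Theorem 7.7]{KM-suture}, and \cite[Theorem 5.6]{KM-unknot} for the integral form with links.

\subsection{The module $\bU$}
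Let $\Sigma$ be a connected surface with disjoint finite subsets $\bfp=\{p_1,\dots,p_n\}$ and $\bfq$, and suppose $x:=x(\Sigma)\ge0$. When $\Sigma\subset Y$, these sets are $\Sigma\cap L$ and $\Sigma\cap\omega$. By an \emph{arc} on $\Sigma$ we mean an embedded arc which joins two distinct points of $\bfp$ and otherwise avoids $\bfp\cup\bfq$. Let $a$ be an arc if $n\ge2$, and a non-separating simple closed curve avoiding $\bfp\cup\bfq$ if $n\le1$. Define the \emph{model}
$$\bM:=(S^1\times\Sigma,\ S^1\times\bfp,\ (S^1\times\bfq)\cup(\{\pt\}\times a)).$$
If a curve $d$ meets $a$ once, then $S^1\times d$ is a non-integral torus. So $\bM$ is admissible, and $\II(\bM;\Lambda)$ is the sum of the $\pm2$-eigenspaces of $\mu(\pt)$. Let $\bU=\bU_{g,n}$ be the $2$-eigenspace. The product cobordism with both ends incoming defines a pairing $\langle\cdot,\cdot\rangle$ on $\bU$.

\begin{Lemma}\label{lem_model}
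The $\Lambda$-module $\bU$ is free, and the eigenvalues of $\mu(\Sigma)$ on it are $-x,-x+2,\dots,x$. There is a $\mu(\Sigma)$-invariant splitting $\bU=\Lambda e\oplus\bU'$ such that $\mu(\Sigma)e=xe$, the number $x$ is not an eigenvalue on $\bU'$, and $\langle e,e\rangle$ is a unit. If $x=0$, then $\mu(\Sigma)=0$ on all of $\II(\bM;\Lambda)$.
\end{Lemma}
\begin{proof}
Over $\bC$ and with $\bfq=\emptyset$, the list of eigenvalues and the simplicity of the top one are \cite[Lemma 5.1]{XZ}. If $n\ge2$, we may discard $\bfq$ by (F2).

For $(g,n)=(0,2)$ and $(0,3)$ there are respectively one and two flat connections, all non-degenerate. The complex ranks are the same, so $\bU_{0,2}$ and $\bU_{0,3}$ are free.

For $(g,n)=(1,2)$, a flat connection has a unique conjugate with holonomy $\mathbf i$ along $S^1$ and $\mathbf j$ around $p_1$. The holonomies along the two generators of the torus are arbitrary elements of $\exp(\mathbb R\mathbf i)$, so the critical set is $T^2$. The $S^1$ factor acts by $-1$ on the span of $\mathbf j,\mathbf k$. Hence only $\mathbb R\mathbf i$ contributes to the kernel of the Hessian, and it contributes the anti-invariant part of $H^1$ of the genus-two branched double cover of $\Sigma$. This has dimension two, so the critical set is Morse--Bott. There is thus a complex with four generators. Its homology has rank at least three, so its differential vanishes and $\bU_{1,2}$ is free.

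In these three cases distinct eigenvalues differ by units of $\Lambda$, which gives the splitting. Torus excision around the endpoints of the arcs gives
$$\bU_{g,n}\otimes\bU_{g',n'}\cong\bU_{g+g',n+n'-2}\quad(n,n'\ge2),\qquad\bU_{g-1,n+2}\cong\bU_{g,n}\quad(n\le1).$$
These isomorphisms respect the surface operators, which add in the tensor product. Freeness and the splitting follow for all $(g,n)$. The pairing is perfect because it is dual to the identity map, and $\mu(\Sigma)$ is self-adjoint. So $e$ is orthogonal to $\bU'$, and $\langle e,e\rangle$ is a unit. If $x=0$, then $\II(\bM;\Lambda)$ lies in a single degree modulo $4$, while $\mu(\Sigma)$ has degree $2$.
\end{proof}

\section{Cobordism maps}

Throughout this section, $\Sigma$ is a connected surface with $x=x(\Sigma)\ge0$ in an admissible triple $\bY$.

\subsection{The operators $m_z$ and $\Theta_\Sigma$}
Suppose a cobordism contains a piece $F\times(\Sigma,\bfp,\bfq)$, where $F$ is an oriented surface. We may remove disks from $F$, choose a union $\eta$ of properly embedded arcs in what remains, and add $\eta\times a$ to the bundle data. A new boundary circle which meets $\eta$ once is called a \emph{hole}. It gives an incoming copy of $\bM$, into which we may insert an element of $\II(\bM;\Lambda)$.

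The product cobordism of $\bY$ contains such a piece, with $F$ a square. Make one hole, join it to the outgoing edge, and insert $z$. If $(Y,L,\omega+a)$ is admissible, this defines
$$m_z:\II(Y,L,\omega)\to\II(Y,L,\omega+a).$$
It is linear in $z$, and by (F3)
\begin{equation}\label{eq_linear}
\nu\circ m_z=m_{\nu z}=m_z\circ\nu\qquad\text{for }\nu=\mu(\Sigma),\ \mu(\pt).
\end{equation}

A \emph{dumbbell} is a pair of holes joined by an arc, with $e$ inserted in both. Placing a dumbbell in the square defines
$$\Theta_\Sigma:\II(\bY)\to\II(\bY).$$
This operator exists for every admissible $\bY$. If $(Y,L,\omega+a)$ is also admissible, then
\begin{equation}\label{eq_mm}
\Theta_\Sigma\doteq m_e\circ m_e,
\end{equation}
where $\omega+a+a$ is identified with $\omega$ by (F2). Composing $\Theta_\Sigma$ on either side with $\mu(\Sigma)-x$ or $\mu(\pt)-2$ gives zero. In particular, taking $\bY=\bM$, there is a constant $c\in\Lambda$ such that
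$$\Theta_\Sigma(e)=ce.$$
Up to a unit, $c$ depends only on the diffeomorphism type of $(\Sigma,\bfp,\bfq)$.

Dumbbells can be moved freely within a component of $F$. Given two of them, move the second into a collar of a hole of the first. It then changes the element inserted in that hole from $e$ to $ce$. Therefore
\begin{equation}\label{eq_square}
\Theta_\Sigma^2\doteq c\,\Theta_\Sigma.
\end{equation}

\subsection{Twists}
Let $b\subset\Sigma$ be a simple closed curve or an arc, and let $\tau_b$ be the Dehn twist or half twist along $b$. Let $(Y_b,L_b)$ be obtained by cutting along $\Sigma$ and regluing by $\tau_b$. If $b$ is a curve, let $(Y^b,L^b)$ be obtained by surgery on $b$ with the surface framing. If $b$ is an arc, let it be obtained by replacing the two strands near $b$ with a cap and a cup. In both cases $\Sigma$ is homologous in $Y^b$ to a surface $\Sigma^b$ whose total value of $x$ is $x(\Sigma)-2$.

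\begin{Lemma}\label{lem_triangle}
Suppose $Y$ is connected and contains a non-integral surface disjoint from $\Sigma$. For a universal choice of handedness of $\tau_b$, and for each $\epsilon\in\{0,1\}$, there are a $1$-manifold $\omega'$ and an exact triangle
$$\II(Y,L,\omega)\xrightarrow{\ t\ }\II(Y_b,L_b,\omega+\epsilon b)\to\II(Y^b,L^b,\omega')\to\II(Y,L,\omega).$$
The maps are induced by cobordisms which are products outside a neighborhood of $b$.
\end{Lemma}
We call $t$ a \emph{twist map}, and $\II(Y^b,L^b,\omega')$ its \emph{third term}.
\begin{proof}
All the triples involved are admissible. Let $b$ be a curve with meridian $m$ and a framing $\lambda$. Floer's triangle \cite[Theorem 2.1]{Scaduto} reads
$$\II(Y,L,\omega)\to\II(Y_\lambda(b),L,\omega+b')\to\II(Y_{\lambda+m}(b),L,\omega)\to\II(Y,L,\omega),$$
where $b'$ is the core of the surgery. It is stated there for $L=\emptyset$. The proof is unchanged when there is a link away from $b$: the spheres and copies of $S^1\times S^2$ along which it stretches are disjoint from the singular locus, and bubbling on that locus has codimension at least four. Take $\lambda+m$ to be the surface framing. Then $Y_\lambda(b)=Y_b$, and $b'$, $b$ and $m$ are homologous modulo $2$ in $Y_b$. This gives the case $\epsilon=1$. Adding the null-homologous curve $m$ to $\omega$ beforehand gives $\epsilon=0$.

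If $b$ is an arc, the case $\epsilon=0$ is the unoriented skein triangle \cite[Proposition 6.11]{KM-unknot}, applied in a ball around $b$ disjoint from $\omega$. For $\epsilon=1$, first add to $\omega$ an arc which runs just outside the ball, parallel to one of the two strands, and has both ends on that strand. This arc is null-homologous in $(Y,L)$. After the half twist its ends lie on different strands, so it is homologous to $b$.
\end{proof}

\begin{Proposition}\label{prop_z}
There is an element $z\in\II(\bM;\Lambda)$ with the following property. For every $\bY$ as in Lemma \ref{lem_triangle}, the map $m_z$ is, up to a unit, a composition of isomorphisms and twist maps supported in a collar of $\Sigma$. The twists are along arcs if $n\ge2$, and along non-separating curves if $n\le1$.
\end{Proposition}
\begin{proof}
By a homology supported in the collar, we can change $\omega$ so that it misses a smaller collar if $n\ge1$, and crosses it in at most one strand if $n=0$. We do this first and undo it at the end.

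We claim that there is a relation
\begin{equation}\label{eq_relation}
\tau_{b_1}\cdots\tau_{b_N}=1,\qquad N\ge1,
\end{equation}
with $b_i$ of the stated type, which holds relative to the remaining points of $L\cup\omega$ on $\Sigma$. The handedness is immaterial, since a relation can be inverted. If $n\le1$, at most one such point remains. We use the chain relation, which says that $(\tau_{c_1}\cdots\tau_{c_{2g}})^{4g+2}$ is the twist about the boundary of a disk containing that point \cite[Section 4.4]{FM}.

If $n\ge2$, choose a branched covering $f:\Sigma\to S^2$ of degree $n$ with simple branching, such that $\bfp$ is a regular fiber. There are $2g+2n-2>0$ branch values. Moving the regular value once around a branch value moves its fiber by a half twist along an arc. A standard system of such loops has trivial product in the complement of the branch values. This gives \eqref{eq_relation}.

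Now compose the twist maps for $b_1,\dots,b_N$ on successive parallel copies of $\Sigma$, taking $\epsilon=1$ for $b_1$ and $\epsilon=0$ for the others. By \eqref{eq_relation}, the final collar is diffeomorphic to the original one relative to its boundary. The bundle data has gained the image of $b_1$ under a diffeomorphism of $\Sigma$. After conjugating the relation, we may assume that this image is $a$.

We obtain a cobordism from $(Y,L,\omega)$ to $(Y,L,\omega+a)$ which is a product outside the collar. It is therefore the cobordism defining the maps $m_z$, with the hole filled by a triple bounding $\bM$ that does not depend on $\bY$. Let $z$ be the relative invariant of this filling.
\end{proof}

We fix this element $z$, and write $\theta e$, with $\theta\in\Lambda$, for its component in $\Lambda e$.

\section{Eigenvalues of the surface operator}

The next result is \cite[Proposition 6.1]{XZ} when $n$ is odd. For $L=\emptyset$, compare \cite[Corollary 7.2 and Proposition 7.5]{KM-suture}.

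\begin{Proposition}\label{prop_adj}
Let $\bY$ be connected and admissible, and let $\Sigma$ be a connected surface with $x=x(\Sigma)\ge0$. On the generalized $2$-eigenspace of $\mu(\pt)$ in $\II(\bY;\bC)$, the eigenvalues of $\mu(\Sigma)$ belong to $\{-x,-x+2,\dots,x\}$.
\end{Proposition}
\begin{proof}
We use induction on $x$, and restrict throughout to the generalized $2$-eigenspaces. By Lemma \ref{lem_sum}, we may assume that a non-integral surface is disjoint from $\Sigma$. Let $\lambda$ be a number outside the given set.

In each third term in Proposition \ref{prop_z}, the surface $\Sigma$ is homologous to a connected surface $\Sigma^b$ with $x(\Sigma^b)=x-2$. Hence $\lambda$ is not an eigenvalue there. For $x\ge2$ this is the induction hypothesis, for $x=1$ the group vanishes, and for $x=0$ it is Lemma \ref{lem_sphere}. By exactness, $m_z$ is injective on the generalized $\lambda$-eigenspace. By \eqref{eq_linear} and Lemma \ref{lem_model}, it is also zero there.
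\end{proof}

\begin{Proposition}\label{prop_top}
Suppose $x(\Sigma)>0$ and $K=\bC$.
\begin{itemize}
\item[(a)] If $\bY$ is as in Lemma \ref{lem_triangle}, then $m_z=\theta m_e$ on the top eigenspace, and $m_e$ is an isomorphism between the top eigenspaces for $\omega$ and $\omega+a$.
\item[(b)] We have $c\ne0$. For every admissible $\bY$, the operator $c^{-1}\Theta_\Sigma$ is a unit of $\Lambda$ times the projection onto the top eigenspace.
\end{itemize}
\end{Proposition}
\begin{proof}
The equality in (a) follows from \eqref{eq_linear}. The third terms vanish if $x=1$, and do not have the eigenvalues $(x,2)$ if $x\ge2$, by Proposition \ref{prop_adj}. So $m_z$ is an isomorphism of top eigenspaces, and therefore so is $m_e$.

For (b) we may assume that $Y$ is connected. By (a) and \eqref{eq_mm}, the operator $\Theta_\Sigma$ is injective on the top eigenspace of $\bY^+$. The injection of Lemma \ref{lem_sum} is supported away from $\Sigma$, so it commutes with $\Theta_\Sigma$ up to a unit. Thus $\Theta_\Sigma$ is invertible on the top eigenspace of $\bY$. It vanishes on the other generalized eigenspaces. Taking $\bY=\bM$ shows that $c\neq0$, and \eqref{eq_square} gives the rest.
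\end{proof}

We also need one statement over $\Lambda$.

\begin{Lemma}\label{lem_zero}
Let $\bY$ be a connected triple containing a thrice-marked sphere. If $G\subset Y$ is a connected surface with $x(G)=0$, then $\mu(G)$ is nilpotent on $\II(\bY;\Lambda)$.
\end{Lemma}
\begin{proof}
By Lemma \ref{lem_sum}, we may assume that the sphere is disjoint from $G$. Apply Proposition \ref{prop_z} to $G$. By Lemma \ref{lem_sphere}, $\mu(G)^2=0$ on every third term, so a power of $\mu(G)$ annihilates $\ker m_z$. On the other hand, $m_z\circ\mu(G)=0$ by \eqref{eq_linear} and Lemma \ref{lem_model}.
\end{proof}

\section{Integrality of the top eigenspace}

Fix $(\Sigma,\bfp,\bfq)$ with $x=x(\Sigma)>0$. The main result of this section is the following. It is not needed when $K=\bC$.

\begin{Proposition}\label{prop_unit}
The constant $c$ is a unit of $\Lambda$.
\end{Proposition}

\subsection{A pants decomposition}
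Draw $\Sigma$ as the boundary of a thickened planar disk with $g$ holes in a row, followed in the same row by $p_1,\dots,p_n$. Slice it across the row through the center of each hole, and between any two consecutive holes or points. Among the resulting curves, discard those which bound once-marked disks, and one of each parallel pair. The remaining curves $d_i$ cut $\Sigma-\bfp$ into $x$ pairs of pants.

Call an arc, or a curve which is homotopically non-trivial in $\Sigma-\bfp$, \emph{short} if it lies in a subsurface made of one or two of these pairs of pants.

\begin{Lemma}\label{lem_generate}
The twists along short curves and arcs generate the mapping class group $\Mod(\Sigma,\bfp)$.
\end{Lemma}
\begin{proof}
Let $D$ be a disk at the end of the row containing $\bfp$. The arcs between consecutive marked points are short, and their half twists generate $\Mod(D,\bfp)$. This settles the case $g=0$. The Lickorish curves are short, and their twists generate the mapping class group of $\Sigma-\operatorname{int}D$ \cite[Section 4.4]{FM}.

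By the Birman exact sequence, it remains, when $g,n\ge1$, to obtain the maps which push $p_1$ around the standard generators of $\pi_1(\Sigma-D)$. Up to inversion, these are conjugate under the mapping class group of $\Sigma-\operatorname{int}D$ to the push along a loop parallel to a slicing curve through the last hole. That push is $\tau_b\tau_{b'}^{-1}$, where $b$ and $b'$ bound a neighborhood of the loop. Both curves are short.
\end{proof}

Let $B$ be obtained from $[-1,0]\times\Sigma$ by attaching a $2$-handle along each $\{-1\}\times d_i$. Equip it with the tangle consisting of $[-1,0]\times\bfp$ and the cocores of the handles. Then $\partial B$ consists of $\Sigma=\{0\}\times\Sigma$ and thrice-marked spheres $S_1,\dots,S_x$, one for each pair of pants. Orient them so that $[\Sigma]=\sum[S_j]$.

Let $\mathcal T$ be the class of connected pairs $(Y,L)$ with a given embedding of $B$, such that $L\cap B$ is this tangle. Every $\omega$ is admissible for such a pair. By \eqref{eq_three}, the operator $\prod_j\frac12(1+\mu(S_j))$ is an idempotent on $\II(Y,L,\omega;\Lambda)$. Denote its image by $A(Y,L,\omega)$. Then $A(Y,L,\omega)\otimes\bC$ is the top eigenspace of $\Sigma$. We perform twists and surgeries in a collar of $\Sigma$ just outside $B$, so the triangles of Lemma \ref{lem_triangle} restrict to exact triangles of the modules $A$.

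Call a pair in $\mathcal T$ \emph{null} if $A$ vanishes for every $\omega$. Call $b$ \emph{good} if $(Y^b,L^b)$ is null for every $(Y,L)\in\mathcal T$.

\begin{Lemma}\label{lem_good}
All arcs and all non-separating curves are good.
\end{Lemma}
\begin{proof}
First let $b$ be short, lying in a subsurface made of $r\in\{1,2\}$ pairs of pants. Cap off this subsurface with parallel copies of the cores of the handles. The result is a closed surface $G$ with $x(G)=r$, homologous to the sum of $r$ of the spheres $S_j$. Hence $\mu(G)$ acts on $A(Y^b,L^b,\omega)$ by the unit $r$.

In $Y^b$ the surface $G$ is homologous to $G^b$, whose total value of $x$ is $r-2\le0$. No component of $G^b$ is an unmarked sphere. If some component is a once-marked sphere, the Floer homology vanishes. Otherwise every component has $x=0$, and $\mu(G)$ is nilpotent by Lemma \ref{lem_zero}. In both cases $A(Y^b,L^b,\omega)=0$, so $b$ is good.

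The group $\Mod(\Sigma,\bfp)$ acts on $\mathcal T$ by regluing $B$ along $\Sigma$. Let $\Gamma$ be the subgroup which preserves both the null pairs and the non-null pairs. If $b$ is good, then $\tau_b\in\Gamma$ by Lemma \ref{lem_triangle}, because any $\omega$ in $Y$ or $Y_b$ can be moved off a neighborhood of $b$. By Lemma \ref{lem_generate}, $\Gamma$ is the whole group.

Let $b$ be good and let $h$ be any mapping class. The pair $(Y^{h(b)},L^{h(b)})$ is obtained by regluing $B$ in a pair of the form $((Y')^b,(L')^b)$, so it is null. Thus $h(b)$ is good. Every arc and every non-separating curve is the image of a short one, and the lemma follows.
\end{proof}

\subsection{A non-vanishing result}
In $S^1\times\Sigma$, perform surgery with the surface framing on all the curves $d_i$ in one fiber. Call the result $Y_0$, and let $L_0$ be the union of $S^1\times\bfp$ and the cores of the surgeries. Then $(Y_0,L_0)\in\mathcal T$.

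\begin{Lemma}\label{lem_nonnull}
The pair $(Y_0,L_0)$ is not null. More precisely, after an isotopy of $\bfq$, we have $A(Y_0,L_0,S^1\times\bfq)\otimes\bC\ne0$.
\end{Lemma}
\begin{proof}
We use \cite[Theorem 7.12]{XZ}, which says that $\SHI(M,\gamma,T)\ne0$ for a taut balanced triple. Tautness means that every non-closed component of $T$ joins $R^+$ to $R^-$, that $M-T$ is irreducible, that $R^\pm-T$ is incompressible in $M-T$, and that $R^\pm$ minimizes $x_T$ in its class in $H_2(M,A(\gamma))$. Here $x_T(S)$ is the sum of $\max\{0,-\chi(S'-T)\}$ over the components $S'$ of $S$.

If $n\ge2$, let $F_0$ be a disk containing $p_{n-1}$ and $p_n$ inside the last pair of pants, and place $\bfq$ in it. If $n\le1$, let $d$ be a parallel copy of a non-separating $d_i$, place $\bfq$ beside it, and choose $a$ to meet $d$ once. In that case, add $a$ to $\omega$ and apply torus excision along $S^1\times d$ with the product of $S^1$ and a twice-marked torus carrying a horizontal non-separating curve. This inserts a twice-marked annulus $F_0$ into $\Sigma$ along $d$. By Propositions \ref{prop_adj} and \ref{prop_top}(a), it suffices to show that the enlarged surface has non-zero top eigenspace.

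In both cases $S^1\times\bfq$ is now parallel to components of the link and can be discarded. Arcs generate the first homology modulo $2$ of the surface relative to its marked points. By Proposition \ref{prop_top}(a), we may therefore replace $\omega$ by an arc in $F_0$. The top eigenspace is then $\SHI(M,\gamma,T)$ by definition, for the following triple. Let $\Sigma_0$ be the closure of the complement of $F_0$. Then $M$ is $[-1,1]\times\Sigma_0$ surgered along the curves $\{0\}\times d_i$, and $T$ consists of the vertical strands and the cores.

It remains to check tautness. The manifold $M-T$ is the complement of the curves $\{0\}\times d_i$ in $[-1,1]\times(\Sigma_0-\bfp)$. These curves are homotopically non-trivial, so $M-T$ is irreducible. The surfaces $R^\pm-T$ are $\pi_1$-injective in the product, and hence in $M-T$.

Let $P_1,\dots,P_k$ be the pairs of pants in $\Sigma_0-\bfp$, slightly shrunk, so that $k=x_T(R^\pm)$. Let $S$ be homologous to $R^\pm$. Surgery along innermost disks does not increase $x_T(S)$, so we may assume that $S$ meets the annuli $[-1,1]\times\partial P_j$ in core circles. These circles are essential in $M-T$. Consequently they cut the components of $S-T$ which contain them into pieces with $\chi\le0$. The surface $S$ has intersection number $\pm1$ with a vertical arc, so the part of $S-T$ over $P_j$ projects to $P_j$ with degree $\pm1$. One of its components therefore has $\chi\le-1$. Summing over $j$ gives $x_T(S)\ge k$.
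\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_unit}]
Let $\omega=S^1\times\bfq\subset Y_0$, and let $\bar A$ be $A(Y_0,L_0,\omega)$ modulo torsion. This is a finitely generated free $\Lambda$-module, and it is non-zero by Lemma \ref{lem_nonnull}. By Proposition \ref{prop_z} and Lemma \ref{lem_good}, the map $m_z\circ m_z$ induces an automorphism of $\bar A$. By \eqref{eq_mm} and Proposition \ref{prop_top}, this automorphism is multiplication by $\theta^2c$, up to a unit. Since $\theta$ and $c$ belong to $\Lambda$, both are units.
\end{proof}

\section{Excision}

By \eqref{eq_square} and Proposition \ref{prop_unit}, we may make the following definition.

\begin{Definition}
For a connected surface $\Sigma$ with $x(\Sigma)>0$, let $\pi_\Sigma$ be the unique idempotent on $\II(\bY;K)$ with $\pi_\Sigma\doteq\Theta_\Sigma$.
\end{Definition}

This does not depend on $a$. Indeed, let $\Theta'_\Sigma$ be defined by another choice. Proposition \ref{prop_top}(b) gives $\Theta'_\Sigma(e)\doteq e$ in the free module $\bU$. The proof of \eqref{eq_square} then gives $\Theta_\Sigma\Theta'_\Sigma\doteq\Theta_\Sigma$, and by symmetry $\Theta_\Sigma\Theta'_\Sigma\doteq\Theta'_\Sigma$. We also record a consequence of \eqref{eq_mm}: when both triples are admissible, $m_e$ restricts to an isomorphism
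\begin{equation}\label{eq_horizontal}
\II(Y,L,\omega|\Sigma)\cong\II(Y,L,\omega+a|\Sigma).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Part (a) is Proposition \ref{prop_top}(b). The idempotents of disjoint surfaces commute up to a unit by (F1), and idempotents which commute up to a unit commute. This proves (b).

For (c), identify $\Sigma_1$ and $\Sigma_2$ with $\Sigma$ using $\varphi$. Let $W$ be the map induced by the excision cobordism, and $\overline W$ the map induced by its reverse. Each cobordism is the union of a product and $O\times\Sigma$, where $O$ is an octagon \cite[Section 3.2]{KM-suture}. The collars of $\Sigma_1,\Sigma_2,\widetilde\Sigma_1,\widetilde\Sigma_2$ lie over four sides of $O$. Moving a dumbbell across $O$ gives
$$W\pi_{\Sigma_1}\doteq W\pi_{\Sigma_2}\doteq\pi_{\widetilde\Sigma_1}W\doteq\pi_{\widetilde\Sigma_2}W,$$
and likewise for $\overline W$. So both maps restrict to the groups in the statement.

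In the cobordism for $\overline WW$, the two octagons form an annulus. Let $\zeta$ be its core. Cutting along $\zeta\times\Sigma$ and filling both sides with $D^2\times\Sigma$ gives the product cobordism of $\bY$. Place one dumbbell in the annulus so that its arc crosses $\zeta$ once. The triple over $\zeta$ is now the admissible triple $\bM$. Place a second dumbbell in a collar of $\zeta$. We compute the resulting map in two ways.

Moving both dumbbells to the incoming end shows that the map is $\overline WW\pi_{\Sigma_1}$, up to a unit.

On the other hand, the cobordism factors through $\bY\sqcup\bM$, with $\bM$ lying over $\zeta$. The second dumbbell acts there as the idempotent of the fiber of $\bM$. This idempotent vanishes on the $(-2)$-eigenspace of the point class of $\bM$. Since $\bU$ is free, the K\"unneth theorem identifies the $2$-eigenspace with $\II(\bY)\otimes_\Lambda\bU$, on which the idempotent is
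$$y\otimes v\longmapsto y\otimes\frac{\langle v,e\rangle}{\langle e,e\rangle}\,e.$$
Up to a unit, the second dumbbell therefore has the effect of cutting along $\zeta\times\Sigma$ and inserting $e$ on both sides. This divides the first dumbbell into two. What remains is the product cobordism of $\bY$, with one dumbbell at $\Sigma_1$ and one at $\Sigma_2$.

We conclude that
$$\overline WW\pi_{\Sigma_1}\doteq\pi_{\Sigma_1}\pi_{\Sigma_2}.$$
Hence $\overline WW\doteq\id$ on $\II(\bY|\Sigma_1\cup\Sigma_2)$. Exchanging the two triples gives the same statement for $W\overline W$.
\end{proof}

The following extends \cite[Theorem 6.6]{XZ}.

\begin{Corollary}\label{cor_one}
Let $x(\Sigma)>0$, and let $\bY_\varphi$ be obtained by regluing $\bY$ along $\Sigma$ by an orientation-preserving diffeomorphism $\varphi$ of $(\Sigma,\bfp,\bfq)$. Suppose both triples are admissible. If $K$ is a field or $\Sigma$ is non-integral, then $\II(\bY|\Sigma)\cong\II(\bY_\varphi|\Sigma)$.
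\end{Corollary}
\begin{proof}
Let $K$ be a field, and form $\bM^+$ as in Lemma \ref{lem_sum}. Every regluing $\bM^+_\psi$ along a fiber is admissible. Put $r(\psi):=\dim\II(\bM^+_\psi|\Sigma)$, so that $r(\id)>0$. Excision turns $\bY_\varphi\sqcup\bM^+$ and $\bY\sqcup\bM^+_\varphi$ into the same admissible triple. Hence
$$r(\id)\dim\II(\bY_\varphi|\Sigma)=r(\varphi)\dim\II(\bY|\Sigma).$$
Taking $\bY=\bM^+_{\varphi^k}$ shows that $r(\varphi^k)$, $k\in\bZ$, is a two-sided geometric progression of positive integers. It is therefore constant, and the claim follows.

If $\Sigma$ is non-integral, the mapping torus $\mathbb T_\varphi$ is admissible. By \eqref{eq_horizontal} and the first case, $\II(\mathbb T_\varphi|\Sigma)$ has dimension one over every field of characteristic other than $2$. By universal coefficients, $\II(\mathbb T_\varphi|\Sigma;\Lambda)\cong\Lambda$. Now apply excision to $\bY\sqcup\mathbb T_\varphi$.
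\end{proof}

We turn to surfaces with $x(\Sigma)\le0$. If $x(\Sigma)<0$, the top eigenspace vanishes, either because there are no flat connections or by Lemma \ref{lem_sphere}. Floer's theorem covers non-integral tori. Two cases remain.

\begin{Proposition}\label{prop_sharp}
Excision between admissible triples can change the dimension of the top eigenspace for unmarked tori with $\omega\cdot\Sigma$ even, and for twice-marked spheres.
\end{Proposition}
\begin{proof}
For tori, take the disjoint union of the model of type $(1,0)$ and $(S^1\times S^2)\#T^3$, the latter with a bundle which is non-trivial only on $T^3$. Excise along a fiber of the model and a Heegaard torus of $S^1\times S^2$, identifying $a$ with $S^1\times\{\pt\}$. Before excision, the top eigenspace is $\II^\#(S^1\times S^2)\cong\bC^2$ \cite{Scaduto}. Afterwards $\omega$ meets a sphere once, so the group vanishes.

For spheres, let $H\subset S^3$ be the Hopf link with an arc $\omega$ joining its components, and let $2H$ be the split union of two copies. Put $r:=\dim\II(2H)$. The critical set of $2H$ is a Morse--Bott copy of $SO(3)$, so $r\le2$. Torus excision identifies $\II(2H)$ with $\II(H\#T^3)$, so $r>0$ by Lemma \ref{lem_sum}.

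Let $E_1$ be a trivial arc in a ball with an earring, that is, a meridian joined to it by an arc of $\omega$. Let $E_2$ be a trivial arc with a split copy of $H$. Excision along the doubling spheres turns the doubles of $E_1$ and $E_2$ into two copies of $2H$. In all these triples the spheres are null-homologous and $\mu(\pt)=2$ \cite[Proposition 2.1]{XZ}, so the top eigenspace is the whole group. The double of $E_1$ has even rank, by the skein triangle at an earring. The double of $E_2$ is the split union of $2H$ and an unknot, which has rank $2r$ by torus excision \cite[Section 5]{KM-unknot}. Equality of dimensions would make $r^2$ a multiple of $4r$, contradicting $0<r\le2$.
\end{proof}

\begin{remark}\label{rmk_two}
For a thrice-marked sphere $S$, the two generators of $\II(S^1\times S;\bZ)$ have different degrees modulo $4$. The projection $\frac12(1+\mu(S))$ therefore has diagonal entries $\frac12$. So the projection onto the top eigenspace is not defined over any subring of $\bC$ in which $2$ is not invertible.
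\end{remark}

\section{Applications}

\subsection{Sutured manifolds with tangles}
A closure of $(M,\gamma,T)$ depends on a connected auxiliary surface $F_0$ with marked points $p_1,p_2,\dots$, and on a gluing diffeomorphism. The bundle is given by an arc $u\subset F_0$ from $p_1$ to $p_2$. We follow the invariance proof of \cite[Proposition 7.7]{XZ}. The new point is that torus excision respects the idempotents, which over $K$ does not follow from homological considerations.

\begin{proof}[Proof of Theorem \ref{thm_SHI}]
Let $\bY$ be a closure, and let $d\subset F_0$ be a small circle around $p_1$. Let $\bM$ be the model of a surface $\Sigma$ of type $(1,1)$ or $(2,0)$, with $\bfq=\emptyset$. In the second case, assume that $\bar R$ meets the link an odd number of times. Let $d'\subset\Sigma$ meet $a$ once. Excision along $S^1\times d$ and $S^1\times d'$ turns $\bY\sqcup\bM$ into a closure $\bY'$, with surface $\bar R'$ and arc $u'$. Its auxiliary surface has one more marked point in the first case, and one more handle in the second. We claim that the excision map $W$ satisfies
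\begin{equation}\label{eq_stabilize}
W\pi_{\bar R}\pi_\Sigma\doteq\pi_{\bar R'}W.
\end{equation}

Let $C$ be $\bar R\sqcup\Sigma$ cut along $d\cup d'$. The excision cobordism contains a $3$-dimensional cobordism
$$N=([0,1]\times C)\cup(O\times d)$$
from $\bar R\sqcup\Sigma$ to $\bar R'$, disjoint from the bundle data. Push $N$ into the interior. The boundary of its product neighborhood is the double
$$DN=(S^1\times C)\cup(V\times d),$$
where $V$ is a sphere with four holes. This triple is admissible, since $\Sigma$ or $\bar R$ is non-integral. The dumbbells in \eqref{eq_stabilize} can be moved into a collar of $DN$. It therefore suffices to show that $\pi_{\bar R}\pi_\Sigma=\pi_{\bar R'}$ on $\II(DN;\Lambda)$.

By \eqref{eq_horizontal}, the image of $\pi_{\bar R}\pi_\Sigma$ is unchanged up to isomorphism if we add $u+a$ to the bundle data of $DN$. The same holds for $\pi_{\bar R'}$ if we add $u'$. Either change makes the four boundary tori of $V\times d$ non-integral. Two torus excisions then split $DN$ into the models of $\bar R$, of $\Sigma$, and of a closed surface of genus two. By Lemma \ref{lem_model}, the $2$-eigenspace of $\mu(\pt)$ is free. So both idempotents have torsion-free image. They commute and agree over $\bC$, and hence they are equal. This proves \eqref{eq_stabilize}.

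Since $W$ is an isomorphism on $2$-eigenspaces, we obtain
$$\II(\bY|\bar R)\otimes_\Lambda\Lambda e\cong\II(\bY'|\bar R').$$
Any two closures can be enlarged by these moves until they have the same auxiliary surface and $\bar R$ is non-integral. They then differ by regluing along $\bar R$, and Corollary \ref{cor_one} applies.
\end{proof}

\subsection{Framed instanton homology}
We use \cite[Theorem 7.21]{KM-suture} in the form recorded in \cite[Section 2]{XZ-torus}: a connected, non-integral, norm-minimizing surface of positive genus in a closed irreducible manifold has non-zero top eigenspace.

\begin{proof}[Proof of Theorem \ref{thm_norm}]
Apply Proposition \ref{prop_adj} and Lemma \ref{lem_sphere} to the components of a norm-minimizing representative of $[\Sigma]$. This shows that the eigenvalues of $\mu(\Sigma)$ are at most the Thurston norm, and proves one direction.

Conversely, let $\Sigma$ be norm-minimizing, and hence incompressible and non-separating. Let $d$ be a non-separating curve on a parallel copy of $\Sigma$. Let $T_0$ be a torus with one hole, containing curves $\beta,\beta'$ which meet once. Form $Y'$ by replacing a neighborhood $D^2\times d$, taken with the surface framing, by $T_0\times d$. Put $\omega':=\omega+\beta$. The torus $T:=\beta'\times d$ is non-integral.

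The exterior of $d$ is irreducible. It is not a solid torus, since it contains $\Sigma$, so its boundary is incompressible. Hence $Y'$ is irreducible. The classes $[\Sigma]$ and $[\Sigma]+[T]$ both have connected representatives of genus $g$: join the two sides of the parallel copy of $\Sigma$ by the product of $d$ with a suitable arc in $T_0$. Collapsing $T_0$ to a disk gives a map $Y'\to Y$ which sends both classes to $[\Sigma]$. The singular and embedded Thurston norms agree \cite[Corollary 6.18]{Gabai}, so both representatives are norm-minimizing. One of them is non-integral, and $\mu(T)=0$. It follows that $\II(Y',\emptyset,\omega'|\Sigma;\bC)\ne0$.

By Lemma \ref{lem_sum} applied to $T$, the top eigenspace of $\Sigma$ in $Y'\#T^3$ is non-zero. This triple is obtained by excision along $\Sigma$ from $(Y\#T^3)\sqcup\mathbb X$, where $\mathbb X$ is the admissible triple obtained by making the same replacement in $S^1\times\Sigma$. By Theorem \ref{thm_main}, the top eigenspace of $\Sigma$ in $\II^\#(Y,\omega)$ is a tensor factor of a non-zero vector space.
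\end{proof}

\end{document}
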